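# Goldstone-Type Pseudoscalar Mesons: Cornell Potentials from Dressed Quark Propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverting an instantaneous Bethe–Salpeter equation for a massless pseudoscalar meson turns a dressed quark propagator into an interquark potential, so far known only numerically and reported to be a square well. We derive the exact behaviour of this potential at small and large distances and identify obstructions to confinement. We then construct a propagator that provably yields a running Coulomb term, linear confinement, and a discrete real spectrum with the Goldstone boson as unique ground state.

## 1 Incentive: the interquark potential implied by a Goldstone boson

The Bethe–Salpeter equation determines the amplitude $\Phi$ of a meson from an interaction kernel and the dressed quark propagator. The propagator is specified by a mass function $M(k^2)$ and a wave-function renormalization $Z(k^2)$. For a pion in the chiral limit, the amplitude is known beforehand. Up to subleading Dirac structures, the axial Ward–Takahashi identity [1] gives, in Euclidean space,

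$$\Phi(k)\propto\sigma(k)\,\gamma_5,\qquad \sigma(k)\equiv\frac{Z(k^2)\,M(k^2)}{k^2+M^2(k^2)}.\tag{1}$$

One may therefore solve for the interaction instead.

Lucha and Schöberl developed this inversion [2]. For free propagators and model amplitudes they found closed-form potentials with a logarithmically softened Coulomb singularity. Some of these have a pole at a node of the amplitude, which they read as a confinement radius [3,4]. For dressed propagators they obtained, numerically, a smoothed square well [5]. This is the central result of Ref. [6], and it was later used to compute meson properties [7]. To our knowledge, the dressed case has not been treated analytically, nor has its stability been established.

We keep the amplitude (1) without further approximation and prove the following.

- An infrared non-analyticity of $M/Z$ makes the potential asymptotically **linear**, with a string tension given in closed form (Theorem 1). This covers the propagator used in Ref. [5], whose wall we trace to an additional fit.
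- The ultraviolet behaviour of QCD gives $V\sim-\alpha_s/r$ with the one-loop running coupling (Theorem 2).
- Meromorphic propagator functions cannot confine with a nodeless amplitude, provided $Z$ has no timelike pole (Theorem 3). Leading mass poles give $1/r$ tails (Theorem 4).
- A simple pole of the potential, however weak, makes the squared meson masses unbounded below (Theorem 5).
- An explicit dressed propagator gives a Cornell-type potential with a stable, discrete spectrum and a unique massless state (Theorem 6).

The closest mathematical work is by Ascione and Lőrinczi [8], who reconstruct potentials from zero modes of nonlocal operators, and by Kaleta and Lőrinczi [9], who relate ground-state decay to a given confining potential. There the kinetic operator is chosen independently of the zero mode or potential. Here one propagator fixes both the kinetic operator and the zero mode.

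## 2 Instantaneous bound-state equation with Ward-identity input

We use the dressed instantaneous equation of Ref. [10] with the kernel structure $\frac12(\gamma_\mu\otimes\gamma^\mu+\gamma_5\otimes\gamma_5-1\otimes1)$. For a pseudoscalar meson of mass $\widehat M$ it reduces to [5,6]

$$2E\varphi_2+2Z^2V\varphi_2=\widehat M\varphi_1,\qquad 2E\varphi_1=\widehat M\varphi_2,\qquad E\equiv\sqrt{p^2+M^2(p^2)}.$$

Here $E$ and $Z$ multiply in momentum space and $V(r)$ multiplies in configuration space. Eliminating $\varphi_1$ and writing $\psi=\varphi_2$ gives

$$(\omega+V)\psi=\widehat M^2\,W\psi,\qquad \omega\equiv\frac{E}{Z^2},\qquad W\equiv\frac1{4EZ^2}.\tag{2}$$

The squared masses are thus governed by the quadratic form $q[\psi]\equiv\langle\psi,(\omega+V)\psi\rangle$ on radial functions, with squared norm $\langle\psi,W\psi\rangle$. Stability means $q\ge0$.

Let $\mathcal F_dg\equiv(2\pi)^{-d}\int d^dk\,e^{ik\cdot x}g(|k|)$. The Salpeter amplitude belonging to (1) is

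$$\hat\varphi(p)=\int\frac{dk_4}{2\pi}\,\sigma\Big(\sqrt{p^2+k_4^2}\Big),\qquad \varphi(r)=\mathcal F_3\hat\varphi=\mathcal F_4\sigma.\tag{3}$$

It solves (2) with $\widehat M=0$ for

$$V(r)=-\frac{T(r)}{\varphi(r)},\qquad T\equiv\mathcal F_3(\omega\hat\varphi).\tag{4}$$

By (3), $\varphi$ is a four-dimensional transform, whereas $T$ is a three-dimensional one. Most of our results follow from this difference.

Throughout, with momenta in a fixed unit, we assume:

**(A)** $M$ and $Z$ are positive and continuous for $k\ge0$ and smooth for $k>0$. As $k\to\infty$, $M\to0$ and $Z\to Z_\infty>0$. For $k\ge1$ and all $n$, $|\omega^{(n)}|\le C_nk^{1-n}$ and $|\sigma^{(n)}|\le C_nk^{-4-n}$.

Then $\omega$ and $1/W$ are comparable to $1+p$, and $|\hat\varphi^{(n)}|\le C_np^{-3-n}$ for $p\ge1$. Hence $\varphi\in H^1(\mathbb R^3)$ and $T\in L^2(\mathbb R^3)$, and both are smooth for $r>0$. We write $M_0=M(0)$ and $Z_0=Z(0)$.

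## 3 Configuration-space potential: large and small distances

### 3.1 Linear rise

For $\rho>0$, let $R_\rho$ be the class of functions $g$, smooth for $k>0$, with two properties:

- For $k\ge1$, $|g^{(n)}|\le C_nk^{m-n}$ with some fixed $m$.
- For $k\le1$, $g=g_0(k^2)+g_1(k)$, where $g_0$ is smooth and $|g_1^{(n)}|\le C_nk^{\rho-n}$.

This class is closed under products. We need a standard Fourier estimate.

**Lemma.** If $g-ck^\nu\in R_\rho$ with $0<\nu<\rho$, then as $r\to\infty$

$$\mathcal F_dg=c\,c_{d,\nu}\,r^{-d-\nu}+O(r^{-d-\rho}),\qquad c_{d,\nu}\equiv\frac{2^\nu\,\Gamma(\frac{d+\nu}2)}{\pi^{d/2}\,\Gamma(-\frac\nu2)}.$$

*Proof.* The first term is $c\,\mathcal F_dk^\nu$. An element of $R_\rho$ is the sum of a globally smooth part and a cut-off version of $g_1$. The transform of the smooth part decays rapidly, by integration by parts. Decompose the other part into shells $k\approx\lambda=2^{-j}$. Each shell contributes at most $C_N\lambda^{d+\rho}(1+\lambda r)^{-N}$, for any $N$, and the sum is $O(r^{-d-\rho})$. ∎

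**Theorem 1.** Let $\omega-\omega_\nu k^\nu$ and $\sigma-\sigma_\nu k^\nu$ belong to $R_\rho$, where $0<\nu<\rho$, $\nu$ is not an even integer, and $\sigma_\nu\ne0$. Then $\varphi$ has no zeros at large $r$, and

$$V(r)=a\,r+o(r),\qquad a=-\frac{\omega_\nu}{\sigma_\nu}\,\frac{\Gamma(\frac{3+\nu}2)}{\sqrt\pi\,\Gamma(2+\frac\nu2)}\int_0^\infty\sigma(k)\,dk.\tag{5}$$

*Proof.* The Lemma gives $\varphi\sim\sigma_\nu c_{4,\nu}r^{-4-\nu}$.

Next we show that $\hat\varphi$ is smoother at the origin than $\sigma$. As a function of $s=k^2\le1$, $\sigma$ obeys $|\partial_s^n\sigma|\le C_n(1+s^{\nu/2-n})$. Fix a non-integer $\rho'$ with $\nu<\rho'<\nu+1$. For $t=p^2\le1$ and $|k_4|\le1$,

$$(t+k_4^2)^{\nu/2-n}\le C_n\,(1+t^{\rho'/2-n})\,|k_4|^{\nu-\rho'}.$$

The last factor is integrable, so (3) gives $|\partial_t^n\hat\varphi|\le C_n(1+t^{\rho'/2-n})$. Subtracting the Taylor polynomial in $t$ of degree $\lfloor\rho'/2\rfloor$ shows that $\hat\varphi\in R_{\rho'}$.

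Consequently

$$\omega\hat\varphi-\omega_\nu\hat\varphi(0)p^\nu=(\omega-\omega_\nu p^\nu)\,\hat\varphi+\omega_\nu p^\nu\,[\hat\varphi-\hat\varphi(0)]$$

lies in $R_{\rho''}$ for some $\rho''>\nu$. The Lemma gives $T=\omega_\nu\hat\varphi(0)c_{3,\nu}r^{-3-\nu}+o(r^{-3-\nu})$. Now insert $\hat\varphi(0)=\pi^{-1}\int_0^\infty\sigma\,dk$ and use (4). ∎

The exponent $\nu$ affects only the coefficient. The power of $r$ is the difference $4-3$ of the two dimensions.

If the leading non-analytic terms of $M$ and $Z$ are $M_0\xi k^\nu$ and $Z_0\zeta k^\nu$ with $\xi\ne\zeta$, then

$$-\frac{\omega_\nu}{\sigma_\nu}=\frac{M_0^2}{Z_0^3}\,\frac{\xi-2\zeta}{\xi-\zeta}.$$

In particular, $a>0$ whenever just one of $\xi,\zeta$ is nonzero.

### 3.2 Origin of the square well

Reference [5] represents its Dyson–Schwinger input by

$$M=c_1(1+k^2/b)^{-1.53153}+c_2e^{-dk^2},\qquad Z=u-v\,(1-xk+yk^2+zk^4)^{-\delta},\tag{6}$$

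with positive parameters. These functions satisfy (A). Because of the term $xk$, Theorem 1 applies with $\nu=1$, $\xi=0$ and $\zeta=-v\delta x/Z_0$. The potential belonging to the propagator (6) therefore obeys

$$V(r)\sim\frac{8M_0^2}{3\pi Z_0^3}\left(\int_0^\infty\sigma\,dk\right)r.$$

In Ref. [5], however, $\hat\varphi$ is replaced by a second fit, proportional to $(p^2+s_0^2)^{-\eta}$, while $\omega$ is retained. The fitted amplitude decays like $r^{\eta-2}e^{-s_0r}$. The kinetic term keeps its power tail: by the Lemma, $T\sim-\omega_1\hat\varphi(0)/(\pi^2r^4)$, where $\omega_1=-2M_0\zeta/Z_0^2>0$. Their ratio gives

$$V(r)\sim\text{const}\cdot r^{-\eta-2}e^{s_0r},\qquad\text{const}>0.$$

The exponential wall thus arises because the second fit removes from $\varphi$ a tail that remains in $T$. With the amplitude (1), the same propagator gives a linear rise.

### 3.3 Running Coulomb term

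**Theorem 2.** Suppose that $\sigma\sim Ck^{-4}(\ln k)^{\gamma-1}$ and $\sigma'=O(k^{-5}(\ln k)^{\gamma-1})$ as $k\to\infty$, with $C>0$ and $0<\gamma\le1$. Then

$$V(r)\sim-\frac{\pi\gamma}{2Z_\infty^2\,r\ln(1/r)}\qquad(r\to0).\tag{7}$$

*Proof.* Put $L=\ln(1/r)$. The function $2J_1(x)/x$ is $1+O(x^2)$ for small $x$ and $O(x^{-3/2})$ for large $x$. Therefore

$$\varphi=\frac1{8\pi^2}\int_0^\infty k^3\sigma\,\frac{2J_1(kr)}{kr}\,dk=\frac1{8\pi^2}\int_0^{1/r}k^3\sigma\,dk+O(L^{\gamma-1})\sim\frac{CL^\gamma}{8\pi^2\gamma}.$$

Dominated convergence in (3) gives $\hat\varphi\sim C(\ln p)^{\gamma-1}/(4p^3)$. Thus $h\equiv p\,\omega\hat\varphi$ satisfies

$$h\sim\frac{C(\ln p)^{\gamma-1}}{4Z_\infty^2\,p},\qquad h'=O\big(p^{-2}(\ln p)^{\gamma-1}\big).$$

We have $rT=(2\pi^2)^{-1}\int_0^\infty h\sin(pr)\,dp$. Fix a small $\varepsilon>0$ and let $r\to0$. The region $pr<\varepsilon$ contributes $O(\varepsilon L^{\gamma-1})$, since $|\sin pr|\le pr$. So does the region $pr>1/\varepsilon$, after one integration by parts. In between, the asymptotic form of $h$ holds uniformly and $\ln p\sim L$.

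Letting $\varepsilon\to0$ and using $\int_0^\infty x^{-1}\sin x\,dx=\pi/2$, we obtain $rT\sim CL^{\gamma-1}/(16\pi Z_\infty^2)$. Division by $\varphi$ gives (7). ∎

In chiral QCD, $M\propto k^{-2}(\ln k)^{\gamma_m-1}$ at large $k$, with $\gamma_m=12/(33-2N_f)$, and $\alpha_s(Q^2)\sim\pi\gamma_m/\ln Q^2$ [11]. For $Z_\infty=1$, Eq. (7) then reads

$$V(r)\sim-\frac{\alpha_s(1/r^2)}{r}.$$

The softened singularity of Refs. [3,4,6] is the case $\gamma=1$. A related link between anomalous dimensions and Schrödinger-type potentials was found by Aoki, Balog and Weisz [12].

## 4 Configuration-space potential: obstructions to confinement

### 4.1 Meromorphic propagator functions

Now let $M$ and $Z$ be analytic in $s=k^2$ at $s=0$. Define $\tau_*\in(0,\infty]$ as the supremum of all $\tau$ such that $M$ and $Z$ continue analytically to the interval $-\tau^2<s\le0$, with $Z>0$ and $s+M^2>0$ there.

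**Theorem 3.** If $\varphi$ has no zeros and $\liminf_{r\to\infty}V>0$, then $\tau_*<\infty$, and both $\omega(i\tau)$ and $(\tau_*-\tau)^{1/2}\sigma(i\tau)$ remain bounded as $\tau\uparrow\tau_*$. This is impossible if $M$ and $Z$ continue meromorphically along the negative $s$ axis and $Z$ has no pole on it.

*Proof.* We use a classical theorem [13, Theorem 7.1.1]. A characteristic function that is analytic near $0$ is analytic in a horizontal strip and is given there by its Fourier integral. The purely imaginary boundary points of the maximal such strip are singular points.

The theorem extends to integrable functions that have one sign outside a ball, because the part inside the ball has an entire transform. We apply it to their marginals in one coordinate.

Since $\hat\varphi(0)>0$, we have $\varphi>0$. Choose $c,R>0$ with $V\ge c$ for $r>R$, so that $T<0$ there. Both $\varphi$ on $\mathbb R^4$ and $T$ on $\mathbb R^3$ are square integrable, and they decay rapidly by the Lemma. Hence they are integrable.

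Applying the theorem to $\varphi$ on $\mathbb R^4$ gives

$$\sigma(i\tau)=\frac{4\pi^2}\tau\int_0^\infty r^2I_1(\tau r)\,\varphi\,dr,\qquad0<\tau<\tau_*.\tag{8}$$

So $\hat\varphi$ is holomorphic for $|\mathrm{Im}\,p|<\tau_*$, and $\hat\varphi(i\tau)=(4\pi/\tau)\int_0^\infty r\sinh(\tau r)\varphi\,dr$ is positive and increasing in $\tau$.

The theorem now applies to $T$ as well. Since $T+c\varphi\le0$ for $r>R$, it yields

$$[\omega(i\tau)+c]\,\hat\varphi(i\tau)=\frac{4\pi}\tau\int_0^\infty r\sinh(\tau r)\,(T+c\varphi)\,dr\le Ce^{\tau R}.\tag{9}$$

Here $\omega(i\tau)>0$. If $\tau_*$ were infinite, $\hat\varphi(i\tau)$ would outgrow $e^{\tau R}$, contradicting (9). So $\tau_*$ is finite, and (9) bounds both $\omega(i\tau)$ and $\hat\varphi(i\tau)$.

It follows that $\int_1^\infty re^{\tau_*r}\varphi\,dr<\infty$. Inserting $I_1(x)\le Cx^{-1/2}e^x$ into (8), we find

$$\sigma(i\tau)\le C+C\sup_r r^{1/2}e^{-(\tau_*-\tau)r}=O\big((\tau_*-\tau)^{-1/2}\big).$$

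Finally, suppose that $M$ and $Z$ are meromorphic at $s=-\tau_*^2$ and that $Z$ has no pole there. The last bound excludes a pole of $\sigma$, so $\sigma$ is bounded. On $-\tau_*^2<s\le0$ we have $M\ge E>0$, and therefore

$$1/Z\le\omega\sigma,\qquad Z/\sigma\le E=\omega Z^2.$$

At the endpoint, then, $Z$ has no zero, $M$ has no pole and $E$ does not vanish. The interval can be extended, contradicting the definition of $\tau_*$. ∎

As an application, set $x=0$ in (6). For the published parameters, $Z$ is analytic and stays between positive constants on $-b\le s\le0$, while $M\to\infty$ as $s\downarrow-b$. Either $\sigma$ has a pole in this interval or $\omega$ is unbounded. Without the term $xk$, this propagator therefore admits no confining potential with a nodeless amplitude.

### 4.2 Leading mass poles

Numerical Dyson–Schwinger studies find real or complex-conjugate leading singularities of the quark propagator [14]. When these are simple poles, the tail of $V$ can be computed.

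**Theorem 4.** Let $M$ and $Z$ be holomorphic, with $Z\neq0$, near the strip $|\mathrm{Im}\,k|\le\kappa_1$, and let the derivative bounds of (A) persist in the strip for large $|k|$. Suppose that the only zeros of $k^2+M^2$ in the strip are simple and lie at $k^2=-\mu^2$ and $k^2=-\bar\mu^2$. Here $\mu=\kappa+i\beta$, with $0<\kappa<\kappa_1$ and $\beta\ge0$. Let $g$ be the constant (11) below.

(i) If $\beta=0$, then $V=g/r+O(r^{-2})$.

(ii) If $\beta>0$, there is a phase $\vartheta_0$ such that, with $\vartheta=\beta r-\vartheta_0$,

$$V(r)=\frac1r\,\frac{\mathrm{Re}\,g\,\cos\vartheta+\mathrm{Im}\,g\,\sin\vartheta+O(1/r)}{\cos\vartheta+O(1/r)}.\tag{10}$$

In this case $\varphi$ has infinitely many simple zeros $r_n$, with spacing tending to $\pi/\beta$. The residue of $V$ at $r_n$ is $-\mathrm{Im}\,g/(\beta r_n)+O(r_n^{-2})$.

*Proof.* Let $\mathcal R\ne0$ be the residue of $\sigma$ in $k^2$ at $-\mu^2$. Put $w=\sqrt{p^2+\mu^2}$, with $\mathrm{Re}\,w>0$ for real $p$. In (3), this pole term integrates to $\mathcal R/(2w)$, and similarly for its conjugate. The pole-free remainder of $\sigma$ integrates to a function holomorphic in the strip, because adding $k_4^2\geq0$ to $p^2$ keeps its square root in the strip.

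Cut the strip vertically outwards from the branch points. Near $p=i\mu$ we then have, with $H$ and $U$ holomorphic,

$$\hat\varphi=\frac{\mathcal R}{2w}+H,\qquad\omega=wU,\qquad\omega\hat\varphi=\frac{\mathcal RU}2+wUH.$$

The zero of $\omega$ cancels the leading singularity of $\hat\varphi$. Define

$$g\equiv2\mu\,U(i\mu)H(i\mu)/\mathcal R.\tag{11}$$

In $r\,\mathcal F_3f=(4\pi^2i)^{-1}\int_{-\infty}^\infty p\,e^{ipr}f(p)\,dp$, with $f=\hat\varphi$ or $f=\omega\hat\varphi$, shift the contour to $\mathrm{Im}\,p=\kappa_1$. This is allowed since $pf=O(1/|p|)$ in the strip. After one integration by parts, the horizontal pieces are $O(e^{-\kappa_1r})$.

By Watson's lemma, the loop around each cut is given, up to corrections with an extra factor $1/r$, by the transform of its leading singular term. The required transforms are

$$\mathcal F_3w^{-1}=\frac{\mu K_1(\mu r)}{2\pi^2r},\qquad\mathcal F_3w=-\frac{\mu^2K_2(\mu r)}{2\pi^2r^2}.$$

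So the cut at $i\mu$ contributes to $\varphi$ and $T$, respectively,

$$B\,r^{-3/2}e^{-\mu r}\,[1+O(1/r)]\qquad\text{and}\qquad-B\,r^{-5/2}e^{-\mu r}\,[g+O(1/r)],$$

with $B=\mathcal R\sqrt{\pi\mu/2}/(4\pi^2)$. This proves (i).

For $\beta>0$, adding the conjugate contribution gives (10) with $\vartheta_0=\arg B$. The same contour argument shows that the expansion of $\varphi$ may be differentiated. Its large zeros are therefore simple, and the residues are $-T(r_n)/\varphi'(r_n)$. ∎

In neither case does $V$ confine. In case (ii) it tends to zero wherever $|\cos\vartheta|$ stays bounded away from zero, and for $\mathrm{Im}\,g\ne0$ it has infinitely many poles.

### 4.3 Poles of the potential

A pole of $V$ looks like a confining wall from one side. For a kinetic energy linear in momentum, it instead causes a collapse.

**Theorem 5.** Let $V(r)=c/(r-r_0)+O(1)$ near $r_0>0$, with any $c\ne0$. Then $q[\psi]/\langle\psi,W\psi\rangle$ is unbounded below on smooth radial functions supported in $0<|r-r_0|<\delta$, for every small $\delta$. Hence $\widehat M^2$ is unbounded below in every self-adjoint realization of (2) whose domain contains these functions.

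*Proof.* Write $\psi=u(r-r_0)/r$ with $u$ real. On radial functions, $|p|$ acts as the one-dimensional $|p|$ on the odd extension of $r\psi$. Since $\omega\le C(1+p)$,

$$\frac{q[\psi]}{4\pi}\le C\|u\|^2+C[u]^2+c\int\frac{u^2}x\,dx,\qquad[u]^2\equiv\iint\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy.$$

For real $b\in C_c^\infty(\mathbb R)$ and $0<\varepsilon<1$, take

$$u(x)=b(\ln|x|)\,[1-\varepsilon\,\mathrm{sgn}(cx)].$$

Then $c\int u^2\,dx/x=-4|c|\varepsilon\|b\|^2$.

To estimate $[u]^2$, put $|x|=e^t$ and $|y|=e^{t+h}$. The measure $dx\,dy/(x-y)^2$ becomes $dt\,dh/(4\sinh^2\frac h2)$ when $x$ and $y$ have equal signs, and $dt\,dh/(4\cosh^2\frac h2)$ otherwise.

- For equal signs, $|u(x)-u(y)|\le2|b(t+h)-b(t)|$.
- For opposite signs, $|u(x)-u(y)|\le|b(t+h)-b(t)|+\varepsilon(|b(t)|+|b(t+h)|)$.

Using $\|b(\cdot+h)-b\|\le|h|\,\|b'\|$, we obtain $[u]^2\le C(\|b'\|^2+\varepsilon^2\|b\|^2)$. Thus

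$$\frac{q[\psi]}{4\pi}\le C\|u\|^2+\Big\{C\|b'\|^2-(4|c|\varepsilon-C\varepsilon^2)\|b\|^2\Big\}.$$

Choose $\varepsilon$ small, and then $b$ so broad that the expression in braces is negative. Replacing $b(t)$ by $b(t+n)$ leaves that expression unchanged. As $n\to\infty$, the support of $u$ shrinks to $0$ and $\|u\|\to0$. Since $W$ is bounded, $\langle\psi,W\psi\rangle\to0$ as well. ∎

The proof also covers free propagators of mass $m>0$. For $m=0$, use Kato's inequality [15] in the form $\langle\psi,|p|^{-1}\psi\rangle\le\frac\pi2\langle\psi,r\psi\rangle$ in the last step. The potentials of Refs. [4,6] that jump between $+\infty$ and $-\infty$ at a node therefore define unstable models. Replacing $V$ by $+\infty$ beyond the node gives a different equation, which the original amplitude does not solve.

## 5 Configuration-space potential: a stable and confining Goldstone model

We now construct a propagator that avoids these obstructions. The idea is to prescribe $\omega$ and $\sigma$ and to recover $M$ and $Z$ from them. We do so through a chiral angle, a variable familiar from Coulomb-gauge models [16].

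Fix $0<\gamma\le1$. In units of an arbitrary mass scale, put

$$\omega(k)=k+\frac1{1+k},\qquad\sigma(k)=N\,G(\omega(k)),\qquad G(w)\equiv\frac{(1+\ln w)^{\gamma-1}}{w^4}.\tag{12}$$

Choose $N>0$ so that $f\equiv k\,\omega\,\sigma^2$ has maximum $2/(3\sqrt3)$.

**Theorem 6.** The equation $\sin^2\theta\cos\theta=f(k)$ has a smooth solution $\theta(k)$ that decreases from $\pi/2$ to $0$. The functions

$$M=k\tan\theta,\qquad Z=\sqrt{\frac k{\omega\cos\theta}}\tag{13}$$

satisfy (A) and reproduce (12) through (1) and (2). Moreover:

(i) $M_0=N^{-2}$ and $Z_0=N^{-1}$. As $k\to\infty$, $M\sim Nk^{-2}(\ln k)^{\gamma-1}$ and $Z\to1$.

(ii) $\varphi$ is positive and $V$ is smooth on $(0,\infty)$, with

$$V\sim-\frac{\pi\gamma}{2r\ln(1/r)}\quad(r\to0),\qquad V\sim a\,r\quad(r\to\infty),$$

$$a=\frac{16}{15\pi(5-\gamma)}\int_0^\infty G(\omega(k))\,dk>0.$$

(iii) Equation (2) has the purely discrete spectrum $0=\widehat M_0^2<\widehat M_1^2\le\widehat M_2^2\le\dots\to\infty$. Its massless state is unique and equals the Ward-identity amplitude $\varphi$.

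*Proof. Step 1: the propagator.* We have $d\ln f/d\ln k=1-YB$, where

$$Y\equiv\frac{k\omega'}\omega=\left[1+\frac{2k+1}{k^2(k+2)}\right]^{-1},\qquad B\equiv7+\frac{2(1-\gamma)}{1+\ln\omega}\ge7.$$

Differentiation gives $d\ln Y/d\ln k>1-Y$ and $d\ln B/d\ln k\ge-2Y/7$. Wherever $YB=1$ we have $Y\le1/7$, so $YB$ has a positive derivative there. As $YB$ runs from $0$ to $7$, it crosses $1$ exactly once. Hence $f$ rises from $0$ to a single nondegenerate maximum and falls back to $0$.

On $(0,\pi/2)$, the function $\sin^2\theta\cos\theta$ has the same properties and the same maximum value. Match its branch above the maximizing angle to the rising part of $f$, and the other branch to the falling part. Near the maximum, each of the two functions equals $2/(3\sqrt3)$ minus the square of a smooth local coordinate. So $\theta(k)$ is smooth there too.

From (13), $E=k/\cos\theta$ and $E/Z^2=\omega$. Furthermore,

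$$\left(\frac{ZM}{E^2}\right)^2=\frac{\sin^2\theta\cos\theta}{k\,\omega}=\sigma^2.$$

For $k\to0$ we have $\cos\theta\sim f\sim N^2k$, and for $k\to\infty$ we have $\theta\sim\sqrt f\sim Nk^{-3}(\ln k)^{\gamma-1}$. This gives (i). The derivative bounds in (A) follow directly from (12).

*Step 2: the potential.* With $s=k^2$,

$$\omega=1+\frac s{1+\sqrt s}=1+\frac1\pi\int_0^\infty\frac s{s+t}\,\frac{\sqrt t}{1+t}\,dt.\tag{14}$$

So $\omega-1$ is a Bernstein function of $s$, that is, a nonnegative function with completely monotone derivative.

A completely monotone function of a Bernstein function is completely monotone, and so is a product of completely monotone functions [17]. Since $1+\ln w$ is a Bernstein function of $w-1$, these rules show that $G$ is completely monotone for $w\ge1$. They then show that $\sigma$ is completely monotone in $s$.

By Bernstein's theorem, $\sigma=\int e^{-us}\,dm(u)$ with a positive measure $m$. This measure has no mass at $u=0$ because $\sigma\to0$. Therefore

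$$\varphi(r)=\int(4\pi u)^{-2}e^{-r^2/4u}\,dm(u)>0.$$

Next, $\omega=1+k^2-k^3+k^4/(1+k)$ and $G'(1)=-(5-\gamma)$. Theorem 1 applies with $\nu=3$, $\omega_3=-1$ and $\sigma_3=N(5-\gamma)$. Together with Theorem 2 it gives (ii), and its proof gives $\varphi=O(r^{-7})$.

*Step 3: discreteness.* Let $\mathcal Q$ be the space of radial functions in $H^{1/2}(\mathbb R^3)$ with $\int r|\psi|^2d^3x<\infty$. By (ii), $V=o(1/r)$ at the origin and $V\sim ar$ at infinity. We also have

$$\langle\psi,r^{-1}\psi\rangle\le\tfrac\pi2\langle\psi,|p|\psi\rangle,\qquad\|\psi\|^2\le\varepsilon\langle\psi,\omega\psi\rangle+C_\varepsilon\langle\psi,W\psi\rangle.$$

The first is Kato's inequality [15], and the second holds for every $\varepsilon>0$.

Hence, for large $C$, the form $q[\psi]+C\langle\psi,W\psi\rangle$ is equivalent to the squared norm of $\mathcal Q$. The space $\mathcal Q$ embeds compactly in $L^2$, and so in the Hilbert space with squared norm $\langle\psi,W\psi\rangle$. In that Hilbert space, $q$ defines a self-adjoint operator with compact resolvent. Its eigenvalues are the $\widehat M^2$ of (2).

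*Step 4: stability and uniqueness.* Inserting the Yukawa transform of $1/(s+t)$ into (14) gives

$$\omega(p)=1+\int(1-\cos p\cdot x)\,j(|x|)\,d^3x,\qquad j(r)=\frac1{4\pi^2r}\int_0^\infty\frac{t^{3/2}e^{-r\sqrt t}}{1+t}\,dt>0.$$

We now use the ground-state representation, as in Ref. [18]. For radial $\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$, test $(\omega+V)\varphi=0$ against $|\psi|^2/\varphi$ and subtract the result from $q[\psi]$. The local terms cancel, leaving

$$q[\psi]=\frac12\iint j(|x-y|)\,\varphi(x)\varphi(y)\left|\frac{\psi(x)}{\varphi(x)}-\frac{\psi(y)}{\varphi(y)}\right|^2d^3x\,d^3y.$$

Such $\psi$ are dense in $\mathcal Q$. By Fatou's lemma, $q[\psi]$ is at least the right-hand side for every $\psi\in\mathcal Q$. So $q\ge0$, and $q[\psi]=0$ forces $\psi\propto\varphi$. Finally, $\varphi$ belongs to $\mathcal Q$ and solves (2) with $\widehat M=0$. This proves (iii). ∎

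For $\gamma=\gamma_m$, the model has the ultraviolet mass function of QCD. Its potential runs from $-\alpha_s/r$ at the origin to a linear rise, and its pion is exactly massless.

All of these results refer to the instantaneous equation (2) with the leading Ward-identity amplitude (1). The propagator (13) is constructed, and we do not claim that it solves the gap equation of QCD. Theorems 1, 2 and 4 are asymptotic and do not say at what distance the limiting forms set in. Theorems 1 and 3 also show that the tail of the inverted potential depends on the analytic structure of the propagator, which a fit to Euclidean data of finite accuracy cannot determine.

## References

1. P. Maris, C. D. Roberts and P. C. Tandy, Phys. Lett. B **420** (1998) 267.
2. W. Lucha and F. F. Schöberl, Phys. Rev. D **87** (2013) 016009.
3. W. Lucha and F. F. Schöberl, Phys. Rev. D **92** (2015) 076005.
4. W. Lucha and F. F. Schöberl, Phys. Rev. D **93** (2016) 056006.
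5. W. Lucha and F. F. Schöberl, Int. J. Mod. Phys. A **31** (2016) 1650202, arXiv:1606.04781.
6. W. Lucha, EPJ Web Conf. **137** (2017) 13009, arXiv:1609.01474.
7. W. Lucha and F. F. Schöberl, arXiv:1801.00264.
8. G. Ascione and J. Lőrinczi, arXiv:2005.13881.
9. K. Kaleta and J. Lőrinczi, Ann. Probab. **43** (2015) 1350.
10. W. Lucha and F. F. Schöberl, J. Phys. G **31** (2005) 1133.
11. P. Maris and C. D. Roberts, Phys. Rev. C **56** (1997) 3369.
12. S. Aoki, J. Balog and P. Weisz, arXiv:1002.0977.
13. E. Lukacs, *Characteristic Functions*, 2nd ed. (Griffin, London, 1970).
14. R. Alkofer, W. Detmold, C. S. Fischer and P. Maris, Phys. Rev. D **70** (2004) 014014.
15. I. W. Herbst, Commun. Math. Phys. **53** (1977) 285.
16. S. L. Adler and A. C. Davis, Nucl. Phys. B **244** (1984) 469.
17. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012).
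18. R. L. Frank, E. H. Lieb and R. Seiringer, J. Amer. Math. Soc. **21** (2008) 925.
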